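# Multitop states beyond Hartree-Fock: bounds on their binding for any number of quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a hadron made of many top quarks can be bound by more than its width has so far been studied variationally, which can only underestimate the binding. We bound the exact many-body spectrum from the other side. Let $B$ be the binding energy of toponium. With the static LO or NLO QCD potential and photon exchange, every colour singlet of $N$ tops and antitops has energy above $-\frac{29}{240}N(N+4)B$. For every $N\geq3$, it lies at most $\frac{79}{81}\frac N2B$ below its fall-apart threshold. The width grows as $N$, so toponium has the largest ratio of binding to width among all multitop states. Adding Higgs and $Z$ exchange, we find that the 12-body T-ball lies between 16.8 and 85 GeV below twelve free quarks, so that its Hartree estimate misses more than half of this energy. For $3\le N\leq12$, the lowest Standard Model level of given quantum numbers is closer than its width to the next one. All derivations are analytic.

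## 1 Introduction

The top quark decays before it can hadronize, but it lives long enough to feel the colour Coulomb force. An excess compatible with toponium has now been reported at the $t\bar t$ threshold [1]. It is natural to ask whether more quarks would do better, since the width grows as $N$ and the number of interacting pairs as $N^2$.

Froggatt and Nielsen [2] argued that six tops and six antitops, the T-ball, could be bound so deeply as to become light. Kuchiev, Flambaum and Shuryak [3] found in mean-field theory that Higgs exchange does not bind it for realistic Higgs masses. Richard [4] confirmed this with a Hall-Post lower bound. His Hamiltonian does not contain the colour force, which is the dominant one.

Alonso-Valero, Berzal-Rozalén, Llanes-Estrada, Pardo and Peset [5] included that force to NLO. They solved the Hartree equations for several states with $N\leq12$ and concluded that none has a binding energy larger than its width. Separately, variational and Monte Carlo studies find no equal-mass tetraquark, pentaquark or hexaquark below threshold [6–8]. These are all upper bounds on the energy, and the correlated ones stop at six bodies. To show that a state is *not* deeply bound, one needs a lower bound.

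We supply one for all $N$, with arbitrary correlations in space, spin and colour. Three of its ingredients are classical:

- Onsager's positivity argument for the long-range Coulomb force [9];
- the decomposition of a Hamiltonian into pair problems [10, 11];
- Lévy-Leblond's use of the Pauli principle around one particle taken as a centre [12].

The additional ingredient is that the attractive colour projectors of a quark in a singlet, suitably weighted, add up to a constant. Its kinetic energy can then be shared exactly among the channels that attract.

Section 2 fixes the Hamiltonian and section 3 derives the energy bound. Section 4 obtains the main result, Eq. (20). Section 5 adds the massive bosons.

## 2 Interactions in the $t$-quark sector

### 2.1 The static potential

Consider $n$ quarks and $\bar n$ antiquarks of mass $m$ and spin $1/2$, with $N=n+\bar n$. The wavefunction is a colour singlet, antisymmetric within each species. By charge conjugation we may take $n\geq\bar n$. The massless gauge bosons give

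$$
H_C=\mathcal T+V_C,\qquad V_C=\sum_{i<j}\frac{c_{ij}}{r_{ij}},\qquad c_{ij}=\alpha_V\,t_{ij}+\alpha_\gamma\,e_ie_j. \tag{1}
$$

Here $\mathcal T$ is the kinetic energy without the centre of mass, $t_{ij}=T^a_iT^a_j$, and $e_i=\pm1$ for quarks and antiquarks. At LO $\alpha_V=\alpha_s$. At NLO we use the same potential as [5],

$$
\alpha_V=\alpha_s\Big[1+\frac{\alpha_s}{4\pi}(a_1+2\gamma_E\beta_0)\Big],\qquad a_1=\frac{43}9,\quad\beta_0=\frac{23}3 .
$$

The photon, omitted in [5], has $\alpha_\gamma=\frac49\alpha_{\rm em}$. We only assume $0\leq\alpha_\gamma\leq\alpha_V/6$. The toponium binding energy is

$$
B=\tfrac49\,m\bar\alpha^2,\qquad \bar\alpha=\alpha_V+\tfrac34\alpha_\gamma . \tag{2}
$$

For numerical values we take from [5] $m=171$ GeV, $\alpha_s=0.16$, $\Gamma_t=1.36$ GeV and the total width $\Gamma=N\Gamma_t$. With $\alpha_{\rm em}=1/128$, the NLO potential gives $B=2.754$ GeV, or $2.679$ GeV without the photon.

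### 2.2 Which energy should be compared with the width

Let $E$ be the bottom of the spectrum, measured from $Nm$. Reference [5] compares $|E|$ with $\Gamma$. However, for $n=\bar n$ a collection of distant toponia already gives

$$
E\leq-nB. \tag{3}
$$

For the T-ball in NLO QCD this means $|E|\geq16.07$ GeV, whereas the Hartree value is $7.6\pm0.3$ GeV [5]. The Hartree state therefore sits about 8 GeV *above* six free toponia. Moreover, a large $|E|$ does not by itself signal a new state.

What separates a bound state from the continuum is

$$
\Delta=\Sigma-E, \tag{4}
$$

where $\Sigma$ is the lowest fall-apart threshold. That is, $\Sigma$ is the smallest sum of ground-state energies over all splittings into two clusters of conjugate colour. Coloured fragments are allowed, as they are in [5], because the top decays before confinement acts.

Every bound state lies within $\Delta$ of the threshold. For toponium the two definitions agree, $\Delta=|E|=B$.

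## 3 A lower bound for states of $N\geq2$ top quarks or antiquarks

We now use units $m=\bar\alpha=1$, so that $B=4/9$. Adding back the centre-of-mass energy does not move the bottom of the spectrum, so in this section we replace $\mathcal T$ by $\sum_ip_i^2/2$.

### 3.1 The long-range part of the potential

Split the Coulomb potential into a Hulthén potential and a remainder,

$$
\frac1r=v(r)+w(r),\qquad v(r)=\frac{\delta}{e^{\delta r}-1},\qquad w(0)=\frac\delta2 . \tag{5}
$$

The parameter $\delta\geq0$ is free, and $\delta=0$ means $v=1/r$. For $\delta>0$, expanding $v$ in exponentials gives the Fourier transform

$$
\hat w(q)=\frac{4\pi}{\delta^2}\Big[\frac1{u^2}-\sum_{l\geq1}\frac{2l}{(l^2+u^2)^2}\Big],\qquad u=\frac q\delta .
$$

It is positive by Mathieu's inequality. The short proof, due to Makai [13], is to sum

$$
\frac{2l}{(l^2+u^2)^2}<\frac1{l(l-1)+u^2}-\frac1{l(l+1)+u^2}
$$

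over $l$.

Define $\rho^a=\sum_iT_i^ae^{i\mathbf q\cdot\mathbf x_i}$ and $\rho=\sum_ie_ie^{i\mathbf q\cdot\mathbf x_i}$. Then

$$
\sum_{i,j}c_{ij}\,w(r_{ij})=\int\frac{d^3q}{(2\pi)^3}\,\hat w(q)\,\big(\alpha_V\rho^{a\dagger}\rho^a+\alpha_\gamma\rho^\dagger\rho\big)\geq0 .
$$

Each diagonal term has $c_{ii}=4/3$. Moving these terms to the other side gives Onsager's bound,

$$
\sum_{i<j}c_{ij}\,w(r_{ij})\geq-\frac{N\delta}3 . \tag{6}
$$

### 3.2 Colour weights for the kinetic energy

Introduce the positive colour operators

$$
\omega_{ij}=\begin{cases}\frac16-t_{ij}=\frac32P^{\mathbf 1}_{ij}&\text{for unlike pairs }(t\bar t),\\[3pt] \frac13-t_{ij}=P^{A}_{ij}&\text{for like pairs }(tt,\ \bar t\bar t),\end{cases} \tag{7}
$$

where $P^{\mathbf 1}$ projects on the singlet and $P^A$ on the antisymmetric colour channel. The octet and sextet values of $c_{ij}$ are nonnegative. The singlet value is $-4/3$, and the antisymmetric one is at least $-2/3$. Hence

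$$
c_{ij}\geq-\kappa_{ij}\,\omega_{ij},\qquad \kappa_{ij}=\tfrac89\ \text{(unlike)},\quad \kappa_{ij}=\tfrac23\ \text{(like)} . \tag{8}
$$

On a total colour singlet $\sum_{j\neq i}t_{ij}=-4/3$. The weights of one particle therefore add up to a number:

$$
\sum_{j\neq i}\omega_{ij}=G_i,\qquad G_t=\frac{2n+\bar n+6}6,\qquad G_{\bar t}=\frac{n+2\bar n+6}6 . \tag{9}
$$

We can thus write $p_i^2=\sum_{j\neq i}\omega_{ij}\,p_i^2/G_i$. Combining this with Eqs. (6) and (8), and using $v>0$, we obtain for any singlet state

$$
\langle H_C\rangle\geq-\frac{N\delta}3+\sum_j\sum_{i\neq j}\frac1{2G_i}\Big\langle\omega_{ij}\big[p_i^2-\kappa_{ij}G_i\,v(r_{ij})\big]\Big\rangle . \tag{10}
$$

Each bracket describes particle $i$ moving around a fixed centre $j$, and it commutes with $\omega_{ij}$.

The $s$-wave levels of $p^2-gv$ are exactly $-(g-l^2\delta)^2/4l^2$, for the positive integers $l$ with $l^2\delta<g$ [14]. If $g\leq4\delta$, there is at most one such level.

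In that case the higher waves do not bind either. With $y=e^{-\delta r}$, their centrifugal term is at least $2/r^2\geq2\delta^2y/(1-y)^2$. The positive function $F=(1-y)^2$ solves

$$
-F''+\Big[\frac{2\delta^2y}{(1-y)^2}-4\delta\,v\Big]F=0,
$$

so this comparison operator is nonnegative.

Defining $\varphi(\kappa,G)=(\kappa G-\delta)^2/8G$, we arrive at

$$
\langle H_C\rangle\geq-\frac{N\delta}3-\sum_j\sum_{i\neq j}\varphi(\kappa_{ij},G_i)\,\langle\omega_{ij}\Pi_{ij}\rangle . \tag{11}
$$

This holds for any $\delta$ with $\Pi_{ij}=1$. If $\delta\geq\frac29G_t$, all the couplings satisfy $g\leq4\delta$. We may then take for $\Pi_{ij}$ the projector of particle $i$ on the single bound orbital around $\mathbf x_j$, or zero if there is none.

### 3.3 The Pauli principle

Fix a centre $j$ and its position, and consider all the other particles of one species. They see the same orbital. Their projectors $\Pi_{ij}$ commute with each other and with colour, so we can decompose the state according to the set $S$ of particles in that orbital.

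The spin-colour wavefunction of $S$ is antisymmetric. Its colour Young diagram thus has at most two columns, and $k=|S|\leq6$.

By conjugation, take the centre to be a triplet. Then $\sum_{i\in S}\omega_{ij}$ equals $k/3-T_j\cdot T_S$ for quarks and $k/6-T_j\cdot T_S$ for antiquarks. From the Casimir operators, the largest eigenvalue of $-T_j\cdot T_S$ is

$$
0,\ \tfrac23,\ \tfrac43,\ \tfrac56,\ \tfrac53,\ \tfrac32\qquad\text{for $S$ in}\qquad \mathbf1,\ \mathbf3,\ \bar{\mathbf3},\ \mathbf6,\ \bar{\mathbf6},\ \mathbf8 .
$$

Table 1 lists all the cases.

**Table 1.** Largest colour weight that fits in one orbital. For antiquarks the representations are conjugated.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Allowed colour | $\mathbf3$ | $\bar{\mathbf3},\mathbf6$ | $\mathbf1,\mathbf8$ | $\mathbf3,\bar{\mathbf6}$ | $\bar{\mathbf3}$ | $\mathbf1$ |
| Like species | 1 | 2 | 5/2 | 3 | 3 | 2 |
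| Unlike species | 3/2 | 2 | 2 | 2 | 3/2 | 1 |

Let $X_j$ and $Y_j$ be the sums of $\langle\omega_{ij}\Pi_{ij}\rangle$ over the unlike and the like particles $i$, respectively. The table and Eq. (9) give

$$
X_j\leq2,\qquad Y_j\leq3,\qquad X_j+Y_j\leq G_j . \tag{12}
$$

### 3.4 Any number of quarks

Write $G_t=G_0(1+z)$ and $G_{\bar t}=G_0(1-z)$, where

$$
G_0=\frac{N+4}4,\qquad z=\frac{n-\bar n}{3(N+4)}<\frac13 .
$$

Choose $\delta=d\,G_0$ with $d=22/45$, which satisfies $\delta\geq\frac29G_t$. By Eq. (12), a quark centre contributes at most $G_0f(z)$ to the double sum in Eq. (11), and an antiquark centre at most $G_0f(-z)$. Here

$$
8f(z)=\frac{2\big[\frac89(1-z)-d\big]^2}{1-z}+\frac{3\big[\frac23(1+z)-d\big]^2}{1+z}
=8f(0)-\frac{20z}{81}+\frac{d^2(5z^2-z)}{1-z^2},
$$

and $f(0)=7/135$.

Let $\bar f=[nf(z)+\bar nf(-z)]/N$. Since $(n-\bar n)/N\geq3z$,

$$
8[\bar f-f(0)]\leq z^2\Big[\frac{2d^2}{1-z^2}-\frac{20}{27}\Big]\leq z^2\Big[\frac9{16}-\frac{20}{27}\Big]\leq0 .
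$$

Therefore $E\geq-NG_0\big(\frac{22}{135}+\frac7{135}\big)$. Restoring units, every colour singlet obeys

$$
\boxed{\;E\geq-bB,\qquad b=\frac{29}{240}\,N(N+4)\;} \tag{13}
$$

### 3.5 Sharper values for few quarks

Two other uses of Eq. (11) give a smaller $b$ for light systems. In both we take $\delta\leq\frac79G_{\bar t}$, so that $\varphi(\frac89,G)\geq\varphi(\frac23,G)$ for both species.

First, set $\Pi_{ij}=1$ and let $W$ be the total weight of the $t\bar t$ pairs. By Eq. (9), the ordered $tt$ and $\bar t\bar t$ pairs have weights $nG_t-W$ and $\bar nG_{\bar t}-W$. The worst case is $W=\bar nG_{\bar t}$, so

$$
|E|\leq\frac{N\delta}3+\bar nG_{\bar t}\big[\varphi(\tfrac89,G_t)+\varphi(\tfrac89,G_{\bar t})\big]+(nG_t-\bar nG_{\bar t})\,\varphi(\tfrac23,G_t). \tag{14}
$$

Second, for $n=\bar n\geq2$ and $\delta\geq\frac29G_0$, the first and third inequalities in Eq. (12) give

$$
|E|\leq N\Big[\frac\delta3+2\varphi(\tfrac89,G_0)+(G_0-2)\,\varphi(\tfrac23,G_0)\Big]. \tag{15}
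$$

Table 2 evaluates these for the T-ball and for all singlet contents with $N\leq8$, that is, those with $n-\bar n$ a multiple of three.

**Table 2.** The coefficient $b$ in $E\geq-bB$. The last column is derived in section 4.

| $(n,\bar n)$ | $G_t$ | $G_{\bar t}$ | Eq. | $\delta$ | $b$ | Bound on $2\Delta/NB$ |
|---|---|---|---|---|---|---|
| (1,1) | 3/2 | 3/2 | (14) | 0 | 1 | 1 |
| (3,0) | 2 | – | (14) | 0 | 3/2 | 7/9 |
| (2,2) | 2 | 2 | (14) | 4/9 | 10/3 | 2/3 |
| (4,1) | 5/2 | 2 | (14) | 4/9 | 38/9 | 0.879 |
| (3,3) | 5/2 | 5/2 | (15) | 7/9 | 79/12 | 79/81 |
| (6,0) | 3 | – | (14) | 2/3 | 6 | 8/9 |
| (5,2) | 3 | 5/2 | (14) | 8/9 | 299/36 | 0.921 |
| (4,4) | 3 | 3 | (15) | 10/9 | 98/9 | 0.936 |
| (7,1) | 7/2 | 5/2 | (14) | 1 | 251/24 | 0.899 |
| (6,6) | 4 | 4 | (15) | 16/9 | 68/3 | 0.892 |

### 3.6 Checks and comparison

The bound is exact for toponium. For the baryon it reduces to the known inequality $M_{ttt}\geq\frac32M_{t\bar t}$ [15].

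The usual Hall-Post decomposition [10, 11] is sharper for three bodies, but it deteriorates quickly. It assigns the energy $-NB/2$ to each singlet pair. For $n=\bar n$, the operator $\sum P^{\mathbf 1}_{ij}$ reaches $n(n+2)/3$, so that method gives no better than $b=N^2(N+4)/24$. For the T-ball this is $96$, against our $68/3$, and Eq. (13) gains a full power of $N$.

We do not claim that $N^2$ is the true growth. As in ordinary fermionic matter [16], one expects linear growth at large $N$. What the next section needs is a small coefficient at every $N$.

## 4 Binding below the fall-apart threshold

We relate $\Delta$ to $E$ with the Hall-Post step from $N$ to $N-1$ bodies, in the form appropriate to Coulomb forces (see [11, 17]).

Take any normalized singlet state with $N\geq3$ and $\langle V_C\rangle<0$. Trace out one particle. The remaining $N-1$ form a mixed state that is properly antisymmetric and is a colour triplet or antitriplet. Their energy is at least $\Sigma$, because placing the removed particle at rest far away is one of the allowed splittings.

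Now average over the choice of the removed particle. Each pair survives with probability $(N-2)/N$. Since $\mathcal T=\frac1{2N}\sum_{i<j}(\mathbf p_i-\mathbf p_j)^2$, the average internal kinetic energy of the remainder is $\frac{N-2}{N-1}\langle\mathcal T\rangle$. Dividing all its distances by any $s>0$ gives

$$
\Sigma\leq s^2\,\frac{N-2}{N-1}\langle\mathcal T\rangle+s\,\frac{N-2}N\langle V_C\rangle . \tag{16}
$$

The minimum over $s$ is

$$
-\frac{(N-1)(N-2)}{N^2}\,\frac{\langle V_C\rangle^2}{4\langle\mathcal T\rangle}.
$$

The same scaling applied to the full system shows that

$$
|E|=\sup\frac{\langle V_C\rangle^2}{4\langle\mathcal T\rangle}, \tag{17}
$$

with the supremum taken over these states. Hence $\Sigma\leq-(N-1)(N-2)|E|/N^2$, and

$$
\Delta\leq\frac{3N-2}{N^2}\,|E|\leq\frac{3N-2}{N^2}\,bB . \tag{18}
$$

The argument does not assume that a ground state exists.

Equation (18) gives the last column of Table 2 for $N\geq3$, except for the tetratop. There it is better to use $\Sigma\leq-2B$, so that $\Delta\leq(\frac{10}3-2)B$. For $N\geq9$ we insert Eq. (13):

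$$
\frac{2\Delta}{NB}\leq\frac{29}{120}\Big(3+\frac{10}N-\frac8{N^2}\Big). \tag{19}
$$

The right side decreases with $N$, and at $N=9$ it is less than $0.970<79/81$. All cases are now covered. **For every colour singlet of $N\geq3$ top quarks and antiquarks governed by $H_C$,**

$$
\boxed{\;\frac{\Delta}{N\Gamma_t}\leq\frac{79}{81}\,\frac{B}{2\Gamma_t}\;} \tag{20}
$$

The factor $B/2\Gamma_t$ is the ratio of binding to width of toponium, so adding quarks never improves on it. This conclusion is independent of $m$, $\alpha_s$ and $\Gamma_t$, and it holds at both LO and NLO.

With the NLO values of section 2, Eq. (20) reads $\Delta\leq1.344\,N$ GeV, while $\Gamma=1.36\,N$ GeV. Rayleigh's criterion $\Delta>\Gamma$ then fails for all $N\geq3$. For the T-ball, $\Delta\leq14.8$ GeV against a width of $16.3$ GeV. These numerical margins are smaller than the uncertainty of the inputs, which does not affect Eq. (20) itself.

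## 5 Higgs, $Z$ and new-physics exchange

### 5.1 A bound on Yukawa potentials

Now take $H=H_C+U$, where $U$ is a sum over bosons of mass $\mu$ of terms

$$
\sum_{i<j}O_{ij}\,\frac{e^{-\mu r_{ij}}}{r_{ij}},\qquad \|O_{ij}\|\leq\alpha_\mu .
$$

Their combined strength is measured by $\sigma=\sum_\mu\alpha_\mu m/\mu$.

We use the Standard Model potentials of [5]. The Higgs has $O=-\alpha_h$, with $\alpha_h=(m/245\,{\rm GeV})^2/4\pi=0.0388$ and $m_h=125$ GeV.

For the $Z$, the $t\bar t$ operator is $O=-\alpha_W(v_f^2-a_f^2\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)$. Like pairs differ only by signs, so $\alpha_Z=\alpha_W(v_f^2+3a_f^2)$. With $\alpha_W=0.011$, $v_f=0.193$, $a_f=1/2$ and $m_Z=91.2$ GeV, its contribution is $\sigma_Z<0.017$. The total is $\sigma<0.070$.

For a function $h\geq0$, the zero-energy Birman-Schwinger principle [18] gives

$$
\frac{h(\mu r)}r\leq\frac K\mu\,p^2,\qquad K^2=2\int_0^\infty dx\,\frac{h(x)}x\int_0^xdx'\,x'h(x') .
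$$

Here $K$ is the Hilbert-Schmidt norm of the $s$-wave kernel, and higher waves only add centrifugal energy. We need three cases:

| $h(x)$ | $e^{-x}$ | $(1+x)e^{-x}$ | $x^2e^{-x}$ |
|---|---|---|---|
| $K^2$ | $2\ln2-1$ | $6\ln2-\frac52$ | $\frac94$ |
| $K$ | $K_0<0.6216$ | $K_1<1.288$ | $K_2=1.5$ |

The relative momenta $\mathbf p_{ij}=(\mathbf p_i-\mathbf p_j)/2$ satisfy $\sum_{i<j}p_{ij}^2=Nm\mathcal T/2$. Summing over pairs and bosons, as in [4], we find

$$
\Big|\Big\langle\sum O_{ij}\frac{h(\mu r_{ij})}{r_{ij}}\Big\rangle\Big|\leq\frac N2K\sigma\,\langle\mathcal T\rangle . \tag{21}
$$

In particular $H\geq(1-\theta)\mathcal T+V_C$, with $\theta=NK_0\sigma/2$. If $\theta<1$, Coulomb scaling gives

$$
E\geq-\frac{bB}{1-NK_0\sigma/2}. \tag{22}
$$

### 5.2 The T-ball

With $b=68/3$ and $\sigma=0.070$, Eq. (22) gives $E>-85$ GeV.

For a bound on the other side, use the Coulomb $1s$ function of toponium as a trial state. Its inverse radius is $\lambda=\frac23m\bar\alpha$. Higgs exchange adds the binding

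$$
\frac{4\alpha_h\lambda^3}{(2\lambda+m_h)^2}>0.055\ {\rm GeV}.
$$

The $Z$ spin operator has negative trace, so it is attractive in at least one spin state. Toponium is therefore bound by more than $2.80$ GeV. Six distant copies then give

$$
\boxed{\;16.8\ {\rm GeV}\leq12m-M_{\text{T-ball}}\leq85\ {\rm GeV}\;} \tag{23}
$$

where $M_{\text{T-ball}}$ is the bottom of the $6t+6\bar t$ spectrum.

The lower end exceeds $12\Gamma_t=16.3$ GeV. The same happens for every $n=\bar n$, and also without the photon, where toponium is bound by more than $2.73$ GeV. At the central parameters of [5], its statement that $|E|<\Gamma$ thus does not survive the inclusion of correlations.

The upper end keeps the T-ball above $1.96$ TeV, so this Hamiltonian has no light T-ball. The phase change of the Higgs field invoked in [2] lies outside a static potential and is not addressed here.

A four-top contact operator is represented in [5] by a Yukawa potential with strength $|C|/4\pi$ and mass $\Lambda=1$ TeV. It adds about $0.0136\,|C|$ to $\sigma$. For the scalar range $|C|\leq1.9$ quoted there, the upper end of Eq. (23) only moves to $98$ GeV.

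### 5.3 Distance to the next level

Rayleigh's criterion can also be applied to two neighbouring lines. Fix $J^P$, and also the charge-conjugation parity if $n=\bar n$. Suppose that the lowest level of this sector is a bound state $\psi$, with energy $E_\psi$. Let $\Omega$ be its distance to the rest of the spectrum in the same sector. We bound $\Omega$ with the monopole sum rules familiar from nuclear physics [19], setting $m=1$.

Collect orthonormal Jacobi coordinates in a vector $\mathbf R$ of dimension $\nu=3(N-1)$, and let $D=\mathbf R\cdot\nabla+\nu/2$. A bound state decays exponentially together with its derivatives up to second order, in the $L^2$ sense [20]. This justifies the commutators below.

Define $U'=-\mathbf R\cdot\nabla U$ and $U''=-\mathbf R\cdot\nabla U'$. Then $U'$ has the profile $h=(1+x)e^{-x}$, and $U''-U'$ has the profile $h=x^2e^{-x}$. We have

$$
(H-E_\psi)R^2\psi=-2D\psi,\qquad (H-E_\psi)D\psi=A\psi,\qquad A=2\mathcal T+V_C+U' ,
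$$

and the virial theorem states that $\langle A\rangle=0$.

The vector $R^2\psi$ has the quantum numbers of $\psi$. Its first and third moments of $H-E_\psi$ are

$$
m_1=2\langle R^2\rangle,\qquad m_3=4\langle D\psi|A\psi\rangle=2\langle[A,D]\rangle=2\langle2\mathcal T+U''-U'\rangle .
$$

Every nonzero excitation energy is at least $\Omega$, so $\Omega^2\leq m_3/m_1$.

The Higgs contribution to $U''-U'$ is negative. The $Z$ contribution is at most $\frac34N\sigma_Z\langle\mathcal T\rangle$, by Eq. (21). Using the uncertainty relation $\langle R^2\rangle\geq\nu^2/8\langle\mathcal T\rangle$, we obtain

$$
\Omega\leq\frac{4\langle\mathcal T\rangle}{\nu}\sqrt{1+\tfrac38N\sigma_Z}. \tag{24}
$$

It remains to bound $\langle\mathcal T\rangle$. Equation (17) and the bound $E\geq-bB$ for $H_C$ give $-\langle V_C\rangle\leq2\sqrt{bB\langle\mathcal T\rangle}$ in any singlet state. The virial theorem and Eq. (21) then imply

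$$
\Big(2-\frac N2K_1\sigma\Big)\langle\mathcal T\rangle\leq2\sqrt{bB\langle\mathcal T\rangle}.
$$

Hence, for $NK_1\sigma<4$,

$$
\boxed{\;\Omega\leq\frac{4bB}{3(N-1)}\,\frac{\sqrt{1+3N\sigma_Z/8}}{(1-NK_1\sigma/4)^2}\;} \tag{25}
$$

Table 3 evaluates this with the largest $b$ of Table 2 for each $N\leq8$, and with Eq. (13) beyond. In every case the spacing is smaller than the width.

**Table 3.** Upper bounds on level spacing over width, with NLO gluon, photon, Higgs and $Z$ exchange.

| $N$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\Omega/\Gamma<$ | 0.79 | 0.92 | 0.74 | 0.81 | 0.77 | 0.81 | 0.86 | 0.88 | 0.90 | 0.93 |

## 6 Conclusion

We have replaced the Hartree survey of a few multitop states by inequalities for the exact many-body Hamiltonian. With the NLO QCD potential and the photon, no colour singlet of any size is bound below its threshold, relative to its width, as strongly as toponium. The physical conclusion of [5] is thereby proved for these forces and extended to all $N$, once binding is measured from the fall-apart threshold. Measured from free quarks, the T-ball binding is more than twice its Hartree value.

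With Higgs and $Z$ exchange we have not proved the threshold inequality (20). In that case we have the mass window (23) and, for $3\le N\leq12$, the level-spacing bound of Table 3.

All the results refer to the static potential, with the width taken as $N\Gamma_t$. Failing Rayleigh's criterion does not exclude a broad threshold enhancement such as that seen for $t\bar t$. Whether any multitop state lies strictly below its threshold remains open.

## References

[1] CMS Collaboration, *Observation of a pseudoscalar excess at the top quark pair production threshold*, arXiv:2503.22382.

[2] C. D. Froggatt and H. B. Nielsen, arXiv:hep-ph/0312218 and arXiv:0811.2089.

[3] M. Yu. Kuchiev, V. V. Flambaum and E. Shuryak, *On bound states of multiple t-quarks due to Higgs exchange*, arXiv:0808.3632.

[4] J.-M. Richard, *About the stability of the dodecatoplet*, arXiv:0811.2711.

[5] A. Alonso-Valero, D. Berzal-Rozalén, F. J. Llanes-Estrada, M. C. Pardo and C. Peset, *Hartree-Fock all-heavy c, b multiquarks and constraints on new top-sector physics*, arXiv:2410.05066.

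[6] A. Czarnecki, B. Leng and M. B. Voloshin, *Stability of tetrons*, arXiv:1708.04594.

[7] B. Assi and M. L. Wagman, arXiv:2311.01498; B. Assi, A. S. Kronfeld, S. Vaiva and M. L. Wagman, arXiv:2607.08817.

[8] B. Assi, A. V. Grebe and M. L. Wagman, *Baryon-baryon, meson-meson, and meson-baryon interactions in nonrelativistic QCD*, arXiv:2508.10090.

[9] L. Onsager, J. Phys. Chem. **43** (1939) 189.

[10] R. L. Hall and H. R. Post, Proc. Phys. Soc. **90** (1967) 381.

[11] J.-M. Richard, A. Valcarce and J. Vijande, *Hall-Post inequalities: review and application to molecules and tetraquarks*, arXiv:1910.08295.

[12] J.-M. Lévy-Leblond, J. Math. Phys. **10** (1969) 806.

[13] E. Makai, Publ. Math. Debrecen **5** (1957) 204.

[14] S. Flügge, *Practical Quantum Mechanics*, Springer (1971), problem 68.

[15] S. Nussinov and M. A. Lampert, *QCD inequalities*, arXiv:hep-ph/9911532.

[16] E. H. Lieb and R. Seiringer, *The Stability of Matter in Quantum Mechanics*, Cambridge University Press (2010). For coloured particles in classical gauge fields, see R. Reuvers, J. P. Solovej and D. Stuart, arXiv:2610.08313.

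[17] M. K.-H. Kiessling, *Monotonicity of quantum ground state energies: Bosonic atoms and stars*, arXiv:1001.4280.

[18] J. Schwinger, Proc. Nat. Acad. Sci. **47** (1961) 122.

[19] O. Bohigas, A. M. Lane and J. Martorell, Phys. Rep. **51** (1979) 267.

[20] J. M. Combes and L. Thomas, Commun. Math. Phys. **34** (1973) 251.
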